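# Gaussian–Poisson limits at the singularities of the quantum Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Where the rank of a density matrix changes, the quantum Fisher information matrix (QFIM) is discontinuous and often singular, and the quantum Cramér–Rao bound no longer describes the attainable precision. We determine what replaces it. Near any finite-dimensional state, $n$ copies of an unknown state can be converted by quantum channels into the product of a Gaussian state and a Poisson state, and back. The error is explicit, of order $n^{-1/4}$, and requires neither constant rank nor gaps between eigenvalues. The QFIM describes the Gaussian factor, and its jump is set by the mean count of the Poisson factor. We then settle an open question on three incoherent sources. As two of them merge, no single-photon measurement attains the QFIM, and we find the exact trade-off. A collective measurement attains it asymptotically.

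## 1. Introduction

Quantum metrology rates a probe by its quantum Fisher information matrix (QFIM), whose inverse bounds the covariance of unbiased estimators [1]. Many sensing problems, however, are posed at points where the rank of the state changes. This happens when a weak noise is switched on, or when two incoherent sources begin to separate [2]. There the QFIM differs from the Bures metric [3], and the quantum Cramér–Rao bound (QCRB) can fail [4], although it can be reformulated with the Bures metric [5].

Goldberg, Romero, Sanz and Sánchez-Soto [6] surveyed these pathologies and proposed remedies case by case. For three incoherent sources, they suggested that no direct measurement attains the QCRB along the line where two sources coincide. They also suggested that saturability is more delicate when the rank varies. They left both points open.

At regular points, attainability is governed by local asymptotic normality: many copies of the state can be converted into a Gaussian state and back. This was proved for qubits [7], for full-rank states with distinct eigenvalues [8], and for fixed rank with distinct positive eigenvalues [9]. Yamaguchi and Tajima [10] recently allowed any rank and degeneracy, for unitary families, whose spectrum is constant. Weak versions of the theory also have Gaussian limits [11]. Recent work on optimal estimation [12] and cloning [13] lists changes of rank and general degenerate spectra as untreated.

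Our goal is to remove these restrictions. Theorem 1 gives the conversion for all states near an arbitrary reference state, with an explicit error. The limit is no longer Gaussian, since it contains a Poisson state of the kind introduced by Tsang [14]. Theorems 2 and 3 solve the three-source problem.

The proof uses the random purification channel [15], which has been applied to tomography [16], metrology [12] and cloning (see Ref. [13]). The idea of purifying and then spending a few copies to locate the purification appears in Zhou's protocol [12]. The Gaussian–Poisson limit, the channel leading back from it and the error bound are, to our knowledge, new.

## 2. Quantum estimation theory near a change of rank

Fix a reference state $\varrho$ on $\mathbb C^d$, and let $\lambda$ be its smallest nonzero eigenvalue. Let $P$ project onto its support, and put $P_0=1-P$ and $A=\sqrt\varrho$. We write $X_{11}=PXP$, $X_{01}=P_0XP$, and so on. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the trace and operator norms.

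A *factor* of a positive operator $\sigma$ is a matrix $W$ with $WW^\dagger=\sigma$. The fidelity and the Bures distance are
$$
F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1,\qquad D^2(\sigma,\sigma')=\operatorname{Tr}\sigma+\operatorname{Tr}\sigma'-2F(\sigma,\sigma').
$$
The distance $D$ is the minimum of $\|W-W'\|$ over factors of equal size, and one square factor may be fixed in advance [17]. For states, $\|\sigma^{\otimes n}-\sigma'^{\otimes n}\|_1\le2\sqrt n\,D(\sigma,\sigma')$.

The part of $\sigma$ responsible for an increase in rank is the Schur complement
$$
S(\sigma)=\sigma_{00}-\sigma_{01}\sigma_{11}^{+}\sigma_{10}\succeq0,
$$
where $+$ denotes the pseudoinverse.

Our limit model has two factors. For the first, let $\mathcal Y$ be the real space of Hermitian matrices $Y$ with $Y_{00}=0$ and $\operatorname{Tr}\varrho Y=0$. Attach to them quadratures $\hat Y$, linear in $Y$, with $[\hat Y,\hat Y']=\operatorname{Tr}(\varrho[Y,Y'])$. For Hermitian $\Delta$, the *Gaussian state* $G(\Delta)$ is defined by
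$$
\langle e^{i\hat Y}\rangle=\exp\left(i\operatorname{Tr}\Delta Y-\tfrac12\operatorname{Tr}\varrho Y^2\right). \tag{1}
$$
It consists of displaced thermal modes and classical normal variables. We regard it as a normal state on the von Neumann algebra generated by the $e^{i\hat Y}$, realized concretely in Sec. 4.1. For such states, $\|\cdot\|_1$ is the norm of functionals.

For the second factor, let $\Gamma\succeq0$ act on the kernel of $\varrho$. The *Poisson state* with intensity $\Gamma$ is [14]
$$
\Pi(\Gamma)=e^{-\operatorname{Tr}\Gamma}\bigoplus_{k\ge0}\frac{\Gamma^{\otimes k}}{k!}. \tag{2}
$$
It describes a Poisson number of copies of $\Gamma/\operatorname{Tr}\Gamma$.

**Theorem 1.** *For each state $\sigma$ on $\mathbb C^d$, put*
$$
\Omega_n(\sigma)=G\big(\sqrt n\,(\sigma-\varrho)\big)\otimes\Pi\big(nS(\sigma)\big).
$$
*There are channels $\mathcal T_n$ and $\mathcal R_n$, depending only on $\varrho$ and $n$, such that for every $\sigma$*
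$$
\max\Big\{\|\mathcal T_n(\sigma^{\otimes n})-\Omega_n(\sigma)\|_1,\ \|\mathcal R_n(\Omega_n(\sigma))-\sigma^{\otimes n}\|_1\Big\}\le512\,\frac{d^2+\sqrt n\,D(\sigma,\varrho)}{(n\lambda)^{1/4}}. \tag{3}
$$

The error vanishes on every Bures ball of radius $o(n^{-1/4})$, which is much larger than the statistical resolution $n^{-1/2}$. Any measurement on either model can be simulated on the other. Hence, for any loss with values in $[0,1]$, the optimal Bayes and minimax risks of the two models differ by at most the supremum of (3) over the states considered.

## 3. Tour of models with changing rank

### 3.1. A toy model

Take $\sigma=p|0\rangle\langle0|+(1-p)|1\rangle\langle1|$ and $\varrho=|1\rangle\langle1|$, as in Refs. [3,4,6]. For $p=\mu/n$, the Gaussian factor carries no information and $nS(\sigma)=\mu$. The limit is a Poisson count $N$ with mean $\mu$ and Fisher information $1/\mu$. The estimator $N$ is unbiased and has variance $\mu$. Its vanishing variance at $\mu=0$ is therefore the endpoint of a bound that it saturates throughout.

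### 3.2. A real qutrit

The Poisson factor can itself be noncommutative. Consider
$$
\sigma=(1-\tau)|0\rangle\langle0|\oplus\tau\,\omega,
$$
where $\omega$ is a real, full-rank qubit state with two unknown parameters and QFIM $\mathsf Q_\omega$. All matrices are real, so the symmetric logarithmic derivatives (SLDs) satisfy the weak commutativity condition $\operatorname{Tr}\sigma[L_j,L_k]=0$. The $n$-copy QFIM for the two parameters is $\mathsf Q_n=n\tau\mathsf Q_\omega$.

We may first measure which copies lie in the second block, since this does not disturb the state. If $k$ of them do, any further measurement has a Fisher matrix with $\operatorname{Tr}\mathsf F\mathsf Q_\omega^{-1}\le2k$. For $k=1$, the Gill–Massar inequality [18] lowers this bound to $1$. Averaging over $k$, every collective measurement obeys
$$
\operatorname{Tr}\mathsf F\mathsf Q_n^{-1}\le2-(1-\tau)^{n-1}\longrightarrow2-e^{-\mu}\qquad(\tau=\mu/n). \tag{4}
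$$
Saturation would require the value $2$. Weak commutativity is thus insufficient near a change of rank, because the Poisson factor holds only finitely many copies however large $n$ is.

### 3.3. Superresolution of three incoherent sources

Let $\psi_x=e^{-i\hat px}\psi$ be a displaced point-spread function with $\langle\hat p^4\rangle<\infty$, and let $\psi'_x=\partial_x\psi_x$. Three equally bright sources with centroid at the origin give
$$
\varrho_{u,s}=\tfrac13\big(|\psi_{u+s}\rangle\langle\psi_{u+s}|+|\psi_{u-s}\rangle\langle\psi_{u-s}|+|\psi_{-2u}\rangle\langle\psi_{-2u}|\big).
$$
The coordinates of Ref. [6] are $d_1=u+s$ and $d_2=-2u$, so the line of coincidence is $s=0$.

Fix $u\ne0$ and take $\varrho=\varrho_{u,0}$. The vectors $\psi_u,\psi_{-2u},\psi'_u,\psi'_{-2u}$ are linearly independent. Indeed, in momentum space a linear relation would make a nonzero exponential polynomial vanish on a set of positive measure. Hence
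$$
\varphi=P_0\psi'_u,\qquad\chi=P_0\psi'_{-2u}
$$
are independent. Define $\gamma\in(0,\pi/2]$ by $\cos\gamma=|\langle\varphi|\chi\rangle|/(\|\varphi\|\|\chi\|)$. Let $Q_u$ be the quantum Fisher information of the rank-two family $u\mapsto\varrho_{u,0}$, and put $Q_s=\frac83\|\varphi\|^2$.

**Theorem 2.** *As $s\to0$ with $s\neq0$, the QFIM tends to $\operatorname{diag}(Q_u,Q_s)$. For every single-photon positive operator-valued measure (POVM), even one depending on $(u,s)$, there is $\alpha\in[0,\pi/2]$ such that*
$$
\begin{aligned}
\mathsf F_{ss}&\le Q_s\cos^2\alpha+O(|s|),\\
\mathsf F_{uu}&\le Q_u-Q_s\cos^2\alpha-\tfrac{16}3\|\chi\|^2\,[\cos(\alpha+\gamma)]_+^2+O(|s|),
\end{aligned} \tag{5}
$$
*where $[x]_+=\max(x,0)$. The remainders are uniform in the POVM and locally uniform in $u$. For each $\alpha$, a POVM independent of $s$ reaches both bounds in the limit.*

*Proof.* A factor of $\varrho_{u,s}$ is the three-column matrix $W=[V,c]$, with
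$$
V=\Big[\frac{\psi_{u+s}+\psi_{u-s}}{\sqrt6},\ \frac{\psi_{-2u}}{\sqrt3}\Big],\qquad c=\frac{\psi_{u+s}-\psi_{u-s}}{\sqrt6}=O(|s|).
$$
Let $V_0$ be the value of $V$ at $s=0$. Let $L$ be the SLD for $u$ there, with $L_{00}=0$, and put $B=LV_0/2$, so that $Q_u=4\|B\|^2$. The matrix $Z=B-\partial_uV_0$ satisfies $ZV_0^\dagger+V_0Z^\dagger=0$. As $V_0$ has full column rank, $Z=V_0K$ with $K$ anti-Hermitian. In particular,
$$
P_0B=\big[\sqrt{2/3}\,\varphi,\ -2\chi/\sqrt3\big].
$$

For any anti-Hermitian $K_j$, the matrix $B_j=\partial_jW+WK_j$ satisfies $\partial_j\varrho_{u,s}=B_jW^\dagger+WB_j^\dagger$. Take $K_u=K\oplus0$. Choose $K_s$ so that its last column cancels the component of $\psi'_u$ in the range of $V_0$, with vanishing upper $2\times2$ block. Then
$$
B_u=[B,0]+O(|s|),\qquad B_s=[0,\sqrt{2/3}\,\varphi]+O(|s|). \tag{6}
$$

It suffices to treat a POVM $\{E_x\}$ with finitely many outcomes, because Fisher information is the limit over finer and finer finite partitions. With $p_x=\operatorname{Tr}W^\dagger E_xW$,
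$$
\mathsf F_{jj}=\sum_{p_x>0}\frac{(2\operatorname{Re}\operatorname{Tr}W^\dagger E_xB_j)^2}{p_x}.
$$
The square root of this expression is a seminorm in $B_j$, bounded by $2\|B_j\|$. The remainders in (6) therefore contribute $O(|s|)$.

Put $t_x=\langle c|E_x|c\rangle/p_x$, with $t_x=0$ if $p_x=0$, and let $M=\sum_xt_xE_x$. Then $0\preceq M\preceq1$ and $\operatorname{Tr}V^\dagger E_xV=(1-t_x)p_x$. The Cauchy–Schwarz inequality gives
$$
\mathsf F_{uu}\le4\operatorname{Tr}B^\dagger(1-M)B+O(|s|),\qquad\mathsf F_{ss}\le\tfrac83\langle\varphi|M|\varphi\rangle+O(|s|).
$$
Moreover, $\operatorname{Tr}V^\dagger MV=\sum_xt_x(1-t_x)p_x\le\|c\|^2$. Hence $\|M^{1/2}P\|=O(|s|)$ and $M=P_0MP_0+O(|s|)$, so
$$
\mathsf F_{uu}\le Q_u-\tfrac83\langle\varphi|M|\varphi\rangle-\tfrac{16}3\langle\chi|M|\chi\rangle+O(|s|).
$$
Write $\langle\varphi|M|\varphi\rangle=\|\varphi\|^2\cos^2\alpha$ and $\langle\chi|M|\chi\rangle=\|\chi\|^2\cos^2\beta$, with $\alpha,\beta\in[0,\pi/2]$. Applying Cauchy–Schwarz to $M$ and to $1-M$ gives $\cos\gamma\le\cos(\alpha-\beta)$. Thus $\beta\le\alpha+\gamma$, which proves (5).

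For attainability, we choose $M$ supported on the span of $\varphi$ and $\chi$, with $\cos\beta=[\cos(\alpha+\gamma)]_+$. If $\alpha+\gamma\le\pi/2$, take the projector onto the direction at angles $\alpha$ from $\varphi$ and $\alpha+\gamma$ from $\chi$. Otherwise, take a suitable multiple of the projector onto the direction orthogonal to $\chi$.

Put $N=\sqrt{1-M}$, so that $N\varrho=\varrho$. Let $E_y$ be the spectral projectors of $L'=NLN$, with eigenvalues $\ell_y$, and measure $\{M\}\cup\{NE_yN\}$. The outcome $M$ has probability $\frac23s^2\langle\varphi|M|\varphi\rangle+O(|s|^3)$, and its contribution to $\mathsf F_{ss}$ tends to $Q_s\cos^2\alpha$. Since $N(\partial_u\varrho)N=\frac12\{L',\varrho\}$, the other outcomes obey $\partial_up_y=\ell_yp_y$ at $s=0$. In the limit, they contribute to $\mathsf F_{uu}$ at least
$$
\operatorname{Tr}\varrho L'^2=Q_u-4\operatorname{Tr}B^\dagger MB,
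$$
as required.

Finally, the QFIM is bounded above by the matrix $4\operatorname{Re}\operatorname{Tr}B_j^\dagger B_k$, which tends to $\operatorname{diag}(Q_u,Q_s)$. The choices $\alpha=\pi/2$ and $\alpha=0$ show that the diagonal of the positive semidefinite difference tends to zero. So the whole difference does. ∎

Adding the two bounds gives
$$
\mathsf F_{uu}+\mathsf F_{ss}\le Q_u+O(|s|), \tag{7}
$$
whereas saturation requires $Q_u+Q_s$. This proves the impossibility suggested in Ref. [6], even for a POVM tuned to a single point near the line. By the chain rule for Fisher information, (7) also holds per photon for adaptive photon-by-photon measurements. Related trade-offs are known for two sources [19].

## 4. Strategies for taming a change of rank

### 4.1. Changing coordinates

Regard the $d\times d$ matrices as a Hilbert space with $\langle\xi,z\rangle=\operatorname{Tr}\xi^\dagger z$, and let $E$ be the orthogonal complement of $A$. It splits as $E=E_g\oplus E_0$, where $z_{00}=0$ on $E_g$ and $z=z_{00}$ on $E_0$.

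The Fock space over $E$ carries quadratures with $[\Phi(\xi),\Phi(\eta)]=2i\operatorname{Im}\langle\xi,\eta\rangle$. Its coherent states $|z\rangle$ satisfy
$$
\langle z|e^{i\Phi(\xi)}|z\rangle=\exp\big(2i\operatorname{Re}\langle\xi,z\rangle-\tfrac12\|\xi\|^2\big).
$$
We realize the quadratures of Eq. (1) as $\hat Y=\Phi(YA)$. With
$$
\delta(z)=zA+Az^\dagger,
$$
we have $2\operatorname{Re}\langle YA,z\rangle=\operatorname{Tr}\delta(z)Y$. Thus $|z\rangle$ restricts to $G(\delta(z))$.

Let $\mathsf H=\mathcal YA$, and let $\mathsf V$ be its orthogonal complement in $E_g$ for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Define $b(\Delta)\in\mathsf H$ by
$$
2\operatorname{Re}\langle YA,b(\Delta)\rangle=\operatorname{Tr}\Delta Y\qquad(Y\in\mathcal Y).
$$
Then $|b(\Delta)\rangle$ restricts to $G(\Delta)$, and $b(\delta(z))$ is the projection of $z$ onto $\mathsf H$. Since $\|YA\|^2\ge\lambda\|Y\|^2/2$ on $\mathcal Y$,
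$$
\|b(\Delta)\|\le\|\Delta\|/\sqrt{2\lambda}. \tag{8}
$$
A traceless Hermitian matrix with vanishing $00$ block is determined by its pairings with $\mathcal Y$. Consequently,
$$
\delta(b(\Delta))=\Delta-\Delta_{00}-(\operatorname{Tr}\Delta_{11})\varrho,\qquad\delta=0\ \text{ on }\mathsf V\oplus E_0. \tag{9}
$$

For $z\in E$ with $\|z\|\le1$, put
$$
W_z=aA+z,\qquad a=\sqrt{1-\|z\|^2},\qquad\sigma_z=W_zW_z^\dagger.
$$
Up to a phase, every square factor $W$ of a state equals some $W_z$ with $\|z\|\le\|W-A\|$. In particular, every state is some $\sigma_y$ with $\|y\|\le D(\sigma_y,\varrho)$.

**Lemma 1.** *If $\|y\|,\|z\|\le\sqrt\lambda/4$, then*

(i) $\|\sigma_z-\varrho-\delta(z)\|\le4\|z\|^2$;

(ii) $D\big(S(\sigma_z),z_{00}z_{00}^\dagger\big)\le4\|z\|^2/\sqrt\lambda$;

(iii) $D(\sigma_z,\sigma_y)\le4\|(\sigma_z-\sigma_y)P\|/\sqrt\lambda+D\big(S(\sigma_z),S(\sigma_y)\big)$;

(iv) $\|b(\sigma_y-\varrho)\|\le2\|y\|$ and $\operatorname{Tr}S(\sigma_y)\le\operatorname{Tr}(\sigma_y)_{00}\le\|y\|^2$.

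*Proof.* The matrix in (i) equals $-\|z\|^2\varrho+(a-1)\delta(z)+zz^\dagger$, and $1-a\le\|z\|^2$. This gives (i). Part (iv) follows from (i), Eq. (8) and $P_0W_y=P_0y$.

For (ii), we have $a\ge3/4$, so $(\sigma_z)_{11}\succeq\lambda P/4$. Let $K$ project onto the kernel of $PW_z$, so that
$$
1-K=W_z^\dagger(\sigma_z)_{11}^{+}W_z.
$$
Then $P_0zK$ is a factor of $S(\sigma_z)$. From $aAK=-PzK$ we get $\|PK\|_\infty\le2\|z\|/\sqrt\lambda$. From $PW_zP_0=PzP_0$ we get the same bound for $\|(1-K)P_0\|_\infty$. Since $K-P_0=KP-(1-K)P_0$,
$$
\|P_0zK-z_{00}\|\le4\|z\|^2/\sqrt\lambda.
$$

For (iii), use the triangular factor of $\sigma=\sigma_z$,
$$
\begin{pmatrix}X&0\\Z&C\end{pmatrix},\qquad X=\sigma_{11}^{1/2},\quad Z=\sigma_{01}X^{-1},\quad CC^\dagger=S(\sigma), \tag{10}
$$
and its primed analogue for $\sigma'=\sigma_y$. On the support of $\varrho$ we have $X,X'\succeq\sqrt\lambda/2$. Also $\|Z'\|_\infty\le\sqrt\lambda/4$, because $Z'Z'^\dagger\preceq\sigma'_{00}$. The identities
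$$
X(X-X')+(X-X')X'=\sigma_{11}-\sigma'_{11},\qquad Z-Z'=\big[\sigma_{01}-\sigma'_{01}+Z'(X'-X)\big]X^{-1}
$$
bound $\|X-X'\|$ and $\|Z-Z'\|$ by $1$ and $5/2$ times $\|(\sigma-\sigma')P\|/\sqrt\lambda$, respectively. Minimizing over $C$ and $C'$ gives (iii). ∎

### 4.2. Changing to pure states

Write $[W]$ for the pure state on $\mathbb C^d\otimes\mathbb C^d$ defined by a normalized matrix $W$. Its first marginal is $WW^\dagger$, and $W\mapsto WU$ is a unitary operation on the second system. We use four known facts.

1. *Random purification* [15,16]. For each $k$ there is a channel taking $\sigma^{\otimes k}$ to $\int dU\,[WU]^{\otimes k}$ for every state $\sigma$. Here $W$ is any square factor of $\sigma$, and $dU$ is Haar measure.
2. *Pure-state estimation* [20]. A measurement on $[W]^{\otimes m}$ returns a unit vector $\hat W$ with $\mathbb E|\langle\hat W,W\rangle|^2=(m+1)/(m+d^2)$.
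3. *Poisson approximation* [21]. The $\ell^1$ distance between the binomial law with parameters $(n,p)$ and the Poisson law with mean $np$ is at most $2np^2$.
4. *Existence of Gaussian states* [22]. Let $\omega$ be a possibly degenerate antisymmetric form and $q$ a positive quadratic form, with $\omega(\xi,\eta)^2\le q(\xi)q(\eta)$. Then there are quadratures with $[\Psi(\xi),\Psi(\eta)]=2i\omega(\xi,\eta)$ and a state with $\langle e^{i\Psi(\xi)}\rangle=e^{-q(\xi)/2}$.

**Lemma 2.**

(i) *There are channels converting $[W_z]^{\otimes n}$ into $|\sqrt n\,z\rangle$ and back, each with error at most $3\sqrt n\|z\|^2$.*

(ii) *There is a channel taking each $|z\rangle$ to $G(\delta(z))\otimes\Pi(z_{00}z_{00}^\dagger)$. Moreover,*
$$
\|G(\Delta)-G(\Delta')\|_1\le2\|b(\Delta-\Delta')\|,\qquad\|\Pi(\Gamma)-\Pi(\Gamma')\|_1\le2D(\Gamma,\Gamma').
$$

(iii) *For each $\kappa>0$, there is a channel taking every $G(\Delta)\otimes\Pi(CC^\dagger)$, $C\in E_0$, to within $\kappa d^2$ of the mixture of the coherent states*
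$$
|b(\Delta)+v+CU\rangle.
$$
*Here $U$ is a Haar-random unitary on the kernel of $\varrho$, and $v\in\mathsf V$ is a Gaussian vector with $\mathbb E\|v\|^2\le d^2/(2\kappa)$.*

*Proof.* (i) Occupation numbers embed the symmetric subspace isometrically in the Fock space over $E$, with
$$
W_z^{\otimes n}\mapsto\sum_k\binom nk^{1/2}a^{n-k}z^{\otimes k}.
$$
This vector and $|\sqrt nz\rangle$ are superpositions of the same orthonormal vectors. Their coefficients are the square roots of the binomial and Poisson probabilities with $p=\|z\|^2$. By fact 3, their squared distance is at most $2n\|z\|^4$, which gives the stated trace distance. The embedding has a left inverse that is a channel.

(ii) On the Fock space over $E_g$, restrict to the algebra of the $\hat Y$. On the Fock space over $E_0$, measure the particle number and discard the second system of each particle. This gives Eq. (2). The two inequalities follow because the trace norm between $|z\rangle$ and $|z'\rangle$ is at most $2\|z-z'\|$.

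(iii) On the Poisson factor, apply random purification in each sector $k$. The result is the Haar average of $|CU\rangle$, since averaging over the phase of $U$ removes all coherence between sectors.

For the Gaussian factor, split $\xi\in E_g$ as $\xi_h+\xi_v\in\mathsf H\oplus\mathsf V$, and set
$$
\omega(\xi,\eta)=\operatorname{Im}\langle\xi,\eta\rangle-\operatorname{Im}\langle\xi_h,\eta_h\rangle,\qquad q(\xi)=\kappa\|\xi\|^2+(1+\kappa^{-1})\|\xi_v\|^2.
$$
The Cauchy–Schwarz inequality gives
$$
|\omega(\xi,\eta)|\le\|\xi_h\|\|\eta_v\|+\|\xi_v\|\|\eta_h\|+\|\xi_v\|\|\eta_v\|\le\sqrt{q(\xi)q(\eta)}.
$$
Append the ancilla supplied by fact 4. The operators $\Phi(\xi_h)+\Psi(\xi)$ involve only the available quadratures and the ancilla, and they obey the full commutation relations over $E_g$. By the Stone–von Neumann theorem, they define a subsystem isomorphic to the Fock space over $E_g$. Keeping this subsystem is a channel. Its output has characteristic function
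$$
\exp\Big[2i\operatorname{Re}\langle\xi,b(\Delta)\rangle-\tfrac12(1+\kappa)\|\xi\|^2-\tfrac1{2\kappa}\|\xi_v\|^2\Big].
$$
This is a thermal state with $\kappa/2$ photons per mode, displaced by $b(\Delta)+v$. The vector $v$ is Gaussian on $\mathsf V$, with variance $1/(4\kappa)$ in each of at most $2d^2$ real directions. Replacing the thermal state by the vacuum costs
$$
2\big[1-(1+\kappa/2)^{-\dim E_g}\big]\le\kappa d^2.\qquad∎
$$

### 4.3. Changing the model: proof of Theorem 1

Put $\kappa=(n\lambda)^{-1/4}$, $D=D(\sigma,\varrho)$ and $R=\sqrt nD$. We may assume $(d^2+R)\kappa\le1/4$, since otherwise (3) is trivial. Then $\kappa\le1/4$ and $D\le\sqrt\lambda/4$.

Note that $\sqrt{n/\lambda}=n\kappa^2$. Outside the range of Lemma 1, the trivial bound on a trace distance can be written as
$$
2\le32\,\kappa^2n\|z\|^2\qquad\text{whenever }\|z\|>\sqrt\lambda/4. \tag{11}
$$

*The channel $\mathcal T_n$.* Choose a square factor $W$ of $\sigma$ with $\|W-A\|=D$. Random purification produces $[WU]^{\otimes n}$ with $U$ unknown. Apply the measurement of fact 2 to $m=\lceil n\kappa\rceil$ copies, noting that $m\le2n\kappa\le n/2$. For a suitable phase $\phi$, the error $e=\|\hat W-e^{i\phi}WU\|$ obeys $\mathbb Ee^2\le2d^2/m$.

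Choose a unitary $\hat U$ minimizing $\|\hat W\hat U-A\|$, and apply it to the remaining $n'=n-m$ copies. Comparing $\hat U$ with $e^{-i\phi}U^\dagger$ gives
$$
\|e^{i\phi}WU\hat U-A\|\le e+\|\hat W\hat U-A\|\le2e+D.
$$
The remaining state is thus a mixture of states $[W_z]^{\otimes n'}$, each with $\sigma_z=\sigma$, and
$$
\mathbb E\,n\|z\|^2\le16d^2/\kappa+2R^2.
$$

Now apply the channels of Lemma 2(i) and (ii). If $\|z\|\le\sqrt\lambda/4$, then Lemma 1(i), Lemma 1(ii) and Eq. (8) place the output within
$$
3\sqrt n\|z\|^2+\Big(\frac8{\sqrt2}+8\Big)\sqrt{\frac n\lambda}\,\|z\|^2\le32\kappa^2n\|z\|^2
$$
of $\Omega_{n'}(\sigma)$. By (11), the last bound holds for every $z$. Lemma 1(iv) and Lemma 2(ii) also give
$$
\|\Omega_{n'}(\sigma)-\Omega_n(\sigma)\|_1\le6(\sqrt n-\sqrt{n'})D\le12\kappa R.
$$
The total error is at most $512d^2\kappa+64\kappa^2R^2+12\kappa R\le512(d^2+R)\kappa$.

*The channel $\mathcal R_n$.* Apply Lemma 2(iii) to $\Omega_n(\sigma)$. Up to an error $\kappa d^2$, this gives a mixture of states $|\sqrt nz\rangle$ with
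$$
z=b(\sigma-\varrho)+v/\sqrt n+CU,\qquad CC^\dagger=S(\sigma).
$$
The three terms are orthogonal for the real inner product. By Lemma 1(iv),
$$
\mathbb E\,n\|z\|^2\le5R^2+d^2/(2\kappa).
$$

Apply the inverse channel of Lemma 2(i) and discard the purifying systems. If $\|z\|\le\sqrt\lambda/4$, the result is within $3\sqrt n\|z\|^2$ of $\sigma_z^{\otimes n}$. It remains to compare $\sigma_z$ with $\sigma$.

By Eq. (9), $\delta(z)P=(\sigma-\varrho)P+(\operatorname{Tr}\sigma_{00})\varrho$. Hence
$$
\|(\sigma_z-\sigma)P\|\le4\|z\|^2+D^2.
$$
Also $z_{00}z_{00}^\dagger=S(\sigma)$ exactly. Lemma 1(ii) and (iii) then give
$$
D(\sigma_z,\sigma)\le(20\|z\|^2+4D^2)/\sqrt\lambda.
$$
The distance from $\sigma^{\otimes n}$ is therefore at most $\kappa^2(43n\|z\|^2+8R^2)$. By (11), this too holds for every $z$. Averaging, the total error is at most $23d^2\kappa+223\kappa^2R^2\le512(d^2+R)\kappa$. ∎

### 4.4. Changing the bound

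Let $\varrho_{\boldsymbol\theta}$ be a twice continuously differentiable family on $\mathbb C^d$. Let $\varrho=\varrho_{\boldsymbol\theta_0}$ at an interior point $\boldsymbol\theta_0$, with SLDs $L_j$ and QFIM $\mathsf Q$, which may be singular. Define
$$
\Delta(h)=\sum_jh_j\partial_j\varrho,\qquad\Gamma(h)=P_0\Big[\tfrac12\sum_{jk}h_jh_k\partial_j\partial_k\varrho-\Delta(h)\varrho^+\Delta(h)\Big]P_0.
$$

**Corollary 1.** *The states $\varrho_{\boldsymbol\theta_0+h/\sqrt n}^{\otimes n}$ and*
$$
\Omega_h=G(\Delta(h))\otimes\Pi(\Gamma(h))
$$
*are interconvertible by channels independent of $h$, with error tending to zero uniformly for bounded $h$. Moreover,*
$$
-\ln F(\Omega_h,\Omega_{h'})=\tfrac18(h-h')^\top\mathsf Q(h-h')+\tfrac12D^2\big(\Gamma(h),\Gamma(h')\big). \tag{12}
$$

*Proof.* Positivity forces $\Delta(h)_{00}=0$. For $\sigma=\varrho_{\boldsymbol\theta_0+h/\sqrt n}$, Taylor expansion gives $\sqrt n(\sigma-\varrho)\to\Delta(h)$ and $nS(\sigma)\to\Gamma(h)$. The factor (10) shows that $\sqrt nD(\sigma,\varrho)$ stays bounded. Theorem 1 and Lemma 2(ii) give the first claim.

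Choose the SLDs in $\mathcal Y$. By Eq. (9), $b(\Delta(h))=\frac12\sum_jh_jL_jA$, so $4\|b(\Delta(h))\|^2=h^\top\mathsf Qh$. The fidelity of the Gaussian factors is at least that of the coherent states extending them. It is at most that of the normal distributions obtained by measuring $\sum_j(h_j-h'_j)\hat L_j$. Both equal $\exp[-(h-h')^\top\mathsf Q(h-h')/8]$. The Poisson term follows by summing over the sectors of Eq. (2), as in Ref. [14]. ∎

Fidelity is continuous and monotone under channels, so (12) also gives the limit of the $n$-copy fidelities. Four consequences follow.

*Discontinuities.* Set $h'=0$. The Bures metric, normalized to agree with the QFIM at regular points, is $h^\top\mathsf Qh+4\operatorname{Tr}\Gamma(h)$. This recovers Šafránek's formula [3] and identifies the jump as four times a mean count.

*Singularities.* Two local parameters are asymptotically indistinguishable exactly when $\mathsf Q(h-h')=0$ and $\Gamma(h)=\Gamma(h')$. A null direction of the QFIM is therefore detectable at the scale $n^{-1/2}$ if and only if $\Gamma(h)\neq0$.

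*Normality.* The limit is a Gaussian shift model, with displacement linear in $h$, if and only if $\Gamma\equiv0$. In any such model, $-\ln F$ for the pair $(h,-h)$ is four times its value for $(h,0)$. Since $\Gamma(-h)=\Gamma(h)$, Eq. (12) then forces $\operatorname{Tr}\Gamma(h)=0$.

*Saturation.* Suppose that $\operatorname{Tr}\varrho[L_j,L_k]=0$ and that the $\Gamma(h)$ commute, with eigenvalues $\mu_a(h)$ in a common basis. After $\mathcal T_n$, measure all the $\hat L_j$ and count particles in that basis. The outcomes converge to a normal vector with mean $\mathsf Qh$ and covariance $\mathsf Q$, together with independent Poisson counts of means $\mu_a(h)$. Their classical fidelity reproduces (12) for every pair $h,h'$. One measurement thus attains the entire local Bures geometry.

The condition on $\Gamma$ cannot simply be dropped. The qutrit of Sec. 3.2 becomes a smooth family through $\tau=0$ on writing $\tau\omega=C^2$ with $C$ real symmetric, and Eq. (4) excludes saturation there.

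### 4.5. Changing measurement protocols

We return to the three sources. Fix $u_0\ne0$, evaluate $Q_u$ and $Q_s$ there, and write
$$
u=u_0+h_u/\sqrt n,\qquad s=h_s/\sqrt n.
$$
The state is even in $s$, so the quantities to estimate are $h_u$ and $h_s^2$. By Theorem 2, their limiting QCRB for $h_s\ne0$ is
$$
\Sigma(h)=\operatorname{diag}\big(1/Q_u,\ 4h_s^2/Q_s\big).
$$

**Theorem 3.** *There are collective measurements on $n$ photons, independent of $h$, whose estimates have mean tending to $(h_u,h_s^2)$ and covariance tending to $\Sigma(h)$. The convergence is uniform for bounded $h$, including $h_s=0$. No adaptive photon-by-photon strategy has this property.*

*Proof.* Expand the factor $W$ of Sec. 3.3 to first order about $(u_0,0)$. The remainder is $O(1/n)$, and the retained columns lie in the span of $\psi_{u_0},\psi_{-2u_0},\psi'_{u_0},\psi'_{-2u_0}$. After normalization, they define a state $\sigma$ on this four-dimensional space, with
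$$
\|\sigma^{\otimes n}-\varrho_{u,s}^{\otimes n}\|_1=O(n^{-1/2}),\qquad\sqrt n(\sigma-\varrho)=h_u\partial_u\varrho+O(n^{-1/2}).
$$
Add a zero column, and multiply on the right by a unitary that turns the zeroth-order factor into $A$. Lemma 1(ii) then gives
$$
D\big(nS(\sigma),\tfrac23h_s^2|\varphi\rangle\langle\varphi|\big)=O(n^{-1/2}).
$$

Extend $\mathcal T_n$ arbitrarily to a channel on the full $n$-photon space. By Theorem 1 and Lemma 2(ii), its output is within $O(n^{-1/4})$ of
$$
G(h_u\partial_u\varrho)\otimes\Pi\big(\tfrac23h_s^2|\varphi\rangle\langle\varphi|\big).
$$
In this model, measuring $\hat L/Q_u$ gives a normal variable $X$ with mean $h_u$ and variance $1/Q_u$. The particle number $N$ is an independent Poisson variable with mean $Q_sh_s^2/4$. The pair $(X,4N/Q_s)$ has exactly the required mean and covariance.

Clip both estimates at $\pm n^{1/10}$. The approximation error changes their first and second moments by $O(n^{1/5-1/4})$, and the effect of clipping in the limit model tends to zero uniformly. This proves the first claim.

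Suppose that an adaptive photon-by-photon strategy did the same, and let $\mathsf F$ be its $n$-photon Fisher matrix in the coordinates $h$. On the square $[0,1]\times[1,2]$, Eq. (7) gives
$$
\mathsf F_{uu}+\mathsf F_{ss}\le Q_u+o(1).
$$
Any estimate $T$ obeys the Cramér–Rao inequality $|\partial_j\mathbb ET|^2\le\mathsf F_{jj}\operatorname{Var}T$. Across the square, the two means change by $1+o(1)$ and $3+o(1)$. Integrating and using Cauchy–Schwarz gives
$$
\int_0^1\mathsf F_{uu}\,dh_u\ge Q_u-o(1),\qquad\int_1^2\mathsf F_{ss}\,dh_s\ge\frac{9}{\int_1^2(4h_s^2/Q_s)\,dh_s}-o(1)=\frac{27}{28}Q_s-o(1).
$$
Averaging over the square contradicts $Q_s>0$. ∎

## 5. Concluding remarks

Near any finite-dimensional state, many copies are equivalent to a Gaussian state together with a Poisson state. The QFIM at the reference point sees only the first, and its discontinuity measures the second. For three incoherent sources, single-photon measurements must trade information on position against information on separation. Collective measurements place the two in independent factors and recover both.

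The results are local, as is the QCRB: the channels depend on the reference state. We have not optimized the constant in Eq. (3), and we do not claim that its exponent is optimal. For unitary families, a faster rate is known [10]. When the intensities do not commute, Theorem 1 reduces optimal estimation to a problem on the limit model that no longer involves $n$, but we have not solved that problem in closed form.
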